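\documentclass[oneside,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Can}{{}^\omega 2}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DCR}{\mathsf{DC}(\mathbb{R})}
\newcommand{\SLOL}{\mathsf{SLO^L}}
\newcommand{\NFS}{\lnot\mathsf{FS}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
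\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the dichotomy for good Borel reducibilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motto Ros proved that, under determinacy, the hierarchy of degrees
induced by a good Borel reducibility is either Wadge-like or
Lipschitz-like. We give a short and self-contained proof under his
weaker hypotheses $\SLOL+\NFS+\DCR$. It consists of one flip-set
argument and one diagonal argument, and it needs no change of topology
and no previous analysis of any hierarchy of degrees.
\end{abstract}

\maketitle

\section{Introduction}

A family $\F$ of functions from the Baire space $\RR={}^\omega\omega$ to
itself can be used to compare sets of reals: one writes $A\leq_\F B$ if
$A=f^{-1}(B)$ for some $f\in\F$. The classical examples are the
continuous functions and the nonexpansive functions, which give the
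Wadge and the Lipschitz degrees \cite{Wa,VW}. Under the Axiom of
Determinacy $\AD$ both hierarchies are well-ordered, once each set is
identified with its complement. Their shapes differ in one respect: a
selfdual degree is followed by a nonselfdual pair in the first, and by
another selfdual degree in the second.

Andretta and Martin \cite{AM} found the Wadge pattern again for Borel
functions, and Motto Ros \cite{MR09} found it for all Borel-amenable
reducibilities. In \cite{MR10} he introduced the larger class of
\emph{good Borel reducibilities}, which also contains the uniformly
continuous functions and the functions of finite Baire class, and showed
that no third pattern occurs in it.

\begin{theorem}[Motto Ros]\label{main}
Assume $\AD+\DCR$, or just $\SLOL+\NFS+\DCR$. The hierarchy of degrees
of a good Borel reducibility is Wadge-like or Lipschitz-like.
\end{theorem}

The proof in \cite{MR10}, which is the only one we know of, starts from
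the structure theory of the Lipschitz degrees. It obtains a
decomposition theorem for selfdual sets by a simultaneous construction
of sets, partitions, reductions, ordinals and Polish metrics. It then
passes to a canonical reducibility of each of three types, whose
successor degrees are computed there or taken from \cite{MR09}.

The proof given here has three steps. First we replace $\F$ by the class
$\Sat$ of all functions which preserve bounded families under preimages.
Next we write $B\ll A$ if $B$ can be reduced to $A$ inside a single piece
of any given bounded partition, and we show that there is no sequence
with $A_{n+1},\neg A_{n+1}\ll A_n$ for all $n$. This is proved for all
types at once, in the usual topology. Applied to descending sequences it
gives well-foundedness. Applied to constant sequences it gives the
decomposition theorem, and hence ${\leq_\Sat}={\leq_\F}$. Finally, a set
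is selfdual exactly when the sets strictly below it are not closed under
countable joins. This closure property is immediate to decide in every
case but one, where a diagonal argument refutes it. Apart from the
axioms, we use only textbook facts on Borel sets \cite{Ke} and Banach's
fixed point theorem.

Several ingredients come from earlier work. Producing a flip-set from
infinitely many reductions is the method of Martin and Monk (see
\cite[21.15]{Ke}). It was applied to selfdual sets by Steel and Van Wesep
\cite{VW}, and then in \cite[Theorem~16]{AM}, \cite[Theorem~5.3]{MR09}
and \cite[Proposition~4.4]{MR10}. The last of these is the closest to our
Theorem~\ref{flip}; a streamlined version for continuous reductions is in
\cite[Section~5]{CMM}. Lemma~\ref{limit} is a sequential substitute for
the classical change of topology used in \cite{MR10}. The class $\Sat$ is
a variant of the saturation of \cite{MR09}. Lemmas~\ref{basic}
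and~\ref{types} are essentially in \cite{MR09,MR10}, and are reproved for
completeness. Describing selfduality by countable joins is familiar from
the Wadge theory of bqo-valued functions (see \cite{KS} and its
references). The diagonal function for type III is modelled on the
operator $\Sigma^\xi$ of \cite{MR09}, and Banach's theorem is used for
Lipschitz degrees in \cite{MR14}.

Section~\ref{secprel} fixes the notation, and Section~\ref{secgood}
recalls good Borel reducibilities and introduces $\Sat$.
Section~\ref{secdec} contains the flip-set argument and derives the
dichotomy from it. The diagonal argument, which supplies the last case,
is in Section~\ref{secdiag}.

\section{Preliminaries}\label{secprel}

We write $\neg A$ for $\RR\setminus A$, $\bN_s$ for the set of reals
extending the finite sequence $s$, $0^{(k)}$ for the sequence of $k$
zeros, and $\vec n$ for the real with constant value $n$. The \emph{join}
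of a sequence of sets is
$\bigoplus_nA_n=\{n\conc x\mid n\in\omega,\ x\in A_n\}$, and $A\oplus B$
is the join of $A,B,A,B,\dotsc$. The class $\LL$ consists of the
nonexpansive functions $f\colon\RR\to\RR$, that is, those for which the
first $n$ digits of $f(x)$ depend only on the first $n$ digits of $x$,
for every $n$. Each $A_n$ is $\LL$-reducible to $\bigoplus_nA_n$ by
$x\mapsto n\conc x$.

Throughout we work in $\ZF+\SLOL+\NFS+\DCR$. Here $\SLOL$ says that
\[ A\leq_\LL B\quad\text{or}\quad\neg B\leq_\LL A
   \qquad\text{for all }A,B\subseteq\RR. \]
The axiom $\NFS$ says that there is no \emph{flip-set}, that is, no
subset of $\Can$ containing exactly one of any two sequences which differ
in exactly one place. Both follow from $\AD$, by Wadge's Lemma and by the
Baire property respectively. Whenever we make infinitely many choices, we
choose Borel sets, Borel functions, sequences of these, or Borel
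preimages of one fixed set. Such objects are coded by reals, so dependent
choice for reals, $\DCR$, is enough.

A \emph{set of reductions} is a family $\G\supseteq\LL$ of functions from
$\RR$ to $\RR$ which is closed under composition and is a surjective
image of $\RR$. The \emph{degrees} are the classes of the equivalence
relation $\equiv_\G$ induced by $\leq_\G$, and $<_\G$ is the strict part
of $\leq_\G$. A set $A$ is \emph{selfdual} if $A\leq_\G\neg A$, or
equivalently $\neg A\leq_\G A$. Otherwise the degrees of $A$ and $\neg A$
form a \emph{nonselfdual pair}.

\begin{lemma}\label{basic}
Let $\G$ be a set of reductions.
\begin{enumerate}[a)]
\item If $A<_\G B$, then $A\leq_\LL B$, $\neg A<_\G B$ and
  $A<_\G\neg B$.
\item If neither $A<_\G B$ nor $B<_\G A$, then $A\equiv_\G B$ or
  $A\equiv_\G\neg B$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $B\leq_\G\neg A$, then $A$ is selfdual and $B\leq_\G A$, which is
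false. So $B$ reduces to neither $A$ nor $\neg A$, and $\SLOL$ gives
$A,\neg A\leq_\LL B$. Thus $\neg A<_\G B$, and $A<_\G\neg B$ follows by
taking complements.

b) If $A$ and $B$ are comparable, they are equivalent. If not, $\SLOL$
gives $\neg B\leq_\G A$ and $\neg A\leq_\G B$.
\end{proof}

Suppose that $<_\G$ is well-founded. By the lemma, $A<_\G B$ holds
exactly when $A$ has smaller rank than $B$, and the sets of a given rank
(a \emph{level}) form one selfdual degree or one nonselfdual pair. Level
$0$ is the nonselfdual pair $\{\emptyset\},\{\RR\}$.

\begin{defin}\label{shape}
Suppose that $<_\G$ is well-founded, that every nonselfdual pair is
followed by a selfdual degree, and that a limit level is selfdual if and
only if it has countable cofinality. The hierarchy of $\G$ is then
\emph{Wadge-like} if every selfdual degree is followed by a nonselfdual
pair, and \emph{Lipschitz-like} if every selfdual degree is followed by a
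selfdual degree.
\end{defin}

\section{Good Borel reducibilities and bounded partitions}\label{secgood}

The \emph{characteristic set} of a set of reductions $\F$ is
\[ \Delta=\Delta_\F=\{A\subseteq\RR\mid A\leq_\F\bN_{\langle0\rangle}\}. \]
It is closed under $\LL$-preimages, and under complements because
$\neg\bN_{\langle0\rangle}\leq_\LL\bN_{\langle0\rangle}$. A family of
sets is \emph{bounded} if all its members are $\LL$-reducible to a single
$E\in\Delta$. A \emph{partition} is a sequence
$\seq{D_n}{n\in\omega}$ of disjoint, possibly empty, \emph{pieces} with
union $\RR$. A function is \emph{piecewise $\LL$} if it agrees with a
function of $\LL$ on each piece of some bounded partition. A function $f$
is \emph{$\sigma$-bounded} if $\{f^{-1}(D_n)\mid n\in\omega\}$ is bounded
whenever $\{D_n\mid n\in\omega\}$ is.

\begin{defin}[\cite{MR10}]
A set of reductions $\F$ is a \emph{good Borel reducibility} if
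\begin{enumerate}[i)]
\item $\Delta$ contains every $\bN_s$ and consists of Borel sets;
\item every piecewise $\LL$ function is in $\F$;
\item every function in $\F$ is $\sigma$-bounded.
\end{enumerate}
\end{defin}

We fix such an $\F$ for the rest of the paper. For $1\leq\xi<\omega_1$,
let $\K_\xi$ consist of $\emptyset$, the sets $\bN_s$, and the
$\bPi^0_\mu$ sets for $1\leq\mu<\xi$. We will use the classical fact that
\begin{equation}\label{disjoint}
\text{every $\bSigma^0_\xi$ set is a countable disjoint union of members
of $\K_\xi$.}
\end{equation}
This is clear for $\xi=1$. For $\xi>1$, write the set as $\bigcup_nK_n$
with $K_n\in\bPi^0_{\mu_n}$ and $\mu_0\leq\mu_1\leq\dotsb<\xi$, split
$\neg\bigcup_{i<n}K_i$ into members of $\K_{\mu_n}$ by induction, and
intersect these with $K_n$.

\begin{lemma}\label{types}
$\F$ is of one of the following types.
\begin{description}
\item[Type I] $\Delta=\{A\mid A\leq_\LL\bN_s\text{ for some }s\}$.
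\item[Type II] $\Delta=\bDelta^0_\xi$ for some countable $\xi$, or
  $\Delta$ is the class of Borel sets.
\item[Type III] $\Delta=\bigcup_{\mu<\xi}\bDelta^0_\mu$ for some
  countable limit $\xi$.
\end{description}
\end{lemma}

\begin{proof}
We may assume that $\Delta$ omits some Borel set. Let $\xi\geq1$ be least
such that there is $X\in\bPi^0_\xi\setminus\Delta$. For $D\in\Delta$,
$\SLOL$ gives $D,\neg D\leq_\LL X$. Hence
$\K_\xi\subseteq\Delta\subseteq\bDelta^0_\xi$.

Suppose that $\K_\xi$ is bounded, and let $D\in\bDelta^0_\xi$. By
\eqref{disjoint}, the function equal to $\vec0$ on $D$ and to $\vec1$ on
$\neg D$ is piecewise $\LL$. So $D\in\Delta$, and $\F$ is of type II.

Suppose that $\K_\xi$ is unbounded. For each $D\in\Delta$ there is
$K\in\K_\xi$ with $K\nleq_\LL\neg D$, and so $D\leq_\LL K$. If $\xi=1$,
then $\F$ is of type I. If $\xi>1$, then
$\Delta=\bigcup_{\mu<\xi}\bPi^0_\mu$. As $\Delta$ is closed under
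complements, $\xi$ is limit and $\F$ is of type III.
\end{proof}

Boundedness is now explicit. In type I, a family is bounded if and only
if there is $k$ such that membership in each of its sets depends only on
the first $k$ digits. In types II and III, a countable family is bounded
if and only if it lies in some $\bDelta^0_\nu\subseteq\Delta$, since its
join is then a bound. In type II this holds for every countable subfamily
of $\Delta$. So in all three types:
\begin{itemize}
\item the partition into $D$ and $\neg D$ is bounded for $D\in\Delta$,
  and so is the partition into the sets $\bN_s$ with $s$ of a given
  length;
\item the common refinement of finitely many bounded partitions is
  bounded;
\item every Lipschitz function, with any constant, is $\sigma$-bounded.
\end{itemize}

Let $\Sat$ be the class of \emph{all} $\sigma$-bounded functions. It
contains $\F$ and is closed under composition. Its members pull sets of
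$\Delta$ back to sets of $\Delta$, so they are Borel, and $\Sat$ is a set
of reductions. \emph{From now on $\leq$, $<$ and ``selfdual'' refer to
$\Sat$.} Corollary~\ref{normal} will show that $\leq$ coincides with
$\leq_\F$.

Say that $A$ is \emph{glued} from the sets $A_n$ if there is a bounded
partition $\seq{D_n}{n\in\omega}$ with $A\cap D_n=A_n\cap D_n$ for all
$n$.

\begin{lemma}\label{glue}
\begin{enumerate}[a)]
\item If $A$ is glued from sets $A_n\leq_\LL B$, then a piecewise $\LL$
  function reduces $A$ to $B$. In particular $A\leq B$.
\item If $A_n<B$ for all $n$, then $\bigoplus_nA_n\leq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases there are $f_n\in\LL$ reducing $A_n$ to $B$, in b) by
Lemma~\ref{basic}. For a), use $f_n$ on the $n$-th piece. For b), use the
Lipschitz function $n\conc x\mapsto f_n(x)$.
\end{proof}

\section{Decomposition of selfdual sets and the Dichotomy
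Theorem}\label{secdec}

A sequence of reals \emph{settles} on a partition if all but finitely
many of its terms lie in a single piece. Functions in $\Sat$ may be
discontinuous, but they commute with the limits of sequences which settle
on enough partitions.

\begin{lemma}\label{limit}
For every $h\in\Sat$ there are countably many bounded partitions such
that any sequence $\seq{y_k}{k\in\omega}$ which settles on all of them
converges and satisfies $h(\lim_ky_k)=\lim_kh(y_k)$.
\end{lemma}

\begin{proof}
Call $D$ \emph{tame} if there are countably many bounded partitions such
that, whenever a sequence $y_k\to y$ settles on all of them, we have
$y_k\in D\iff y\in D$ for all large $k$. Clopen sets and complements of
tame sets are tame.

We show that each $D\in\Delta$ is tame, by induction on the least $\mu$
with $D\in\bSigma^0_\mu$. If $D$ is not clopen, then $\F$ is not of type
I, so $D\in\bDelta^0_\nu\subseteq\Delta$ for some $\nu\geq\mu$. By
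\eqref{disjoint}, $D$ is a disjoint union of sets
$D_n\in\K_\mu\subseteq\bDelta^0_\nu$. Each $D_n$ is tame, either because
it is clopen or by the inductive hypothesis for $\neg D_n$. Take the
partitions witnessing this, together with the bounded partition
$\langle\neg D,D_0,D_1,\dotsc\rangle$, and let $y_k\to y$ settle on all
of them. If $y_k$ is eventually in some $D_n$, then
$y\in D_n\subseteq D$. If $y_k$ is eventually in $\neg D$, then $y$ is in
no $D_n$. So $D$ is tame.

Now take the partitions into the sets $\bN_s$ with $s$ of a given length,
which force convergence, and add those witnessing that the sets
$h^{-1}(\bN_s)\in\Delta$ are tame.
\end{proof}

\begin{defin}
$B\ll A$ if for every bounded partition there is $h\in\Sat$ which reduces
$B$ to $A$ and whose range lies in a single piece.
\end{defin}

\begin{lemma}\label{alternative}
If $B\ll A$ fails, then $A$ is glued from sets $A_n\leq A$ such that
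$B\nleq A_n$.
\end{lemma}

\begin{proof}
Let $\seq{D_n}{n\in\omega}$ witness the failure. For $D_n\neq\emptyset$,
let $r_n\colon\RR\to D_n$ be the identity on $D_n$ and constant
elsewhere. It is piecewise $\LL$. So $A_n=r_n^{-1}(A)$ satisfies
$A_n\leq A$, and it agrees with $A$ on $D_n$. If $g\in\Sat$ reduced $B$
to $A_n$, then $r_n\circ g$ would reduce $B$ to $A$ with range in $D_n$.
For the empty pieces, repeat one of the sets already defined.
\end{proof}

\begin{theorem}\label{flip}
There is no sequence $\seq{A_n}{n\in\omega}$ such that $A_{n+1}\ll A_n$
and $\neg A_{n+1}\ll A_n$ for all $n$.
\end{theorem}

\begin{proof}
Suppose there is one. By recursion on $n$ we choose $h_n^0,h_n^1\in\Sat$,
reducing $A_{n+1}$ and $\neg A_{n+1}$ respectively to $A_n$, and then
bounded partitions $\PP_{n,j}$, $j\in\omega$, which are as in
Lemma~\ref{limit} for both functions. At stage $n$ consider the finitely
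many bounded partitions
\[ \bigl(h_m^{\varepsilon_m}\circ\dots\circ
   h_{n-1}^{\varepsilon_{n-1}}\bigr)^{-1}(\PP_{i,j}),
   \qquad m,i,j<n,\quad
   \varepsilon_m,\dots,\varepsilon_{n-1}\in\{0,1\}. \]
By hypothesis we can choose each of $h_n^0,h_n^1$ with range in a single
piece of their common refinement.

For $z\in\Can$ and $m\leq k$ put
\[ y^z_{m,k}=h_m^{z(m)}\circ\dots\circ h_k^{z(k)}(\vec0). \]
If $n>m,i,j$, then the points $y^z_{m,k}$ with $k\geq n$ are in the range
of $h_m^{z(m)}\circ\dots\circ h_n^{z(n)}$, which lies in a single piece
of $\PP_{i,j}$. So $\seq{y^z_{m,k}}{k\geq m}$ settles on every
$\PP_{i,j}$. By Lemma~\ref{limit} it has a limit $y^z_m$, and from
$y^z_{m,k}=h_m^{z(m)}(y^z_{m+1,k})$ we get
\begin{equation}\label{orbit}
y^z_m=h_m^{z(m)}(y^z_{m+1}).
\end{equation}

Let $z$ and $w$ differ exactly at $n$. Then $y^z_{n+1}=y^w_{n+1}$ by
definition, so by \eqref{orbit} exactly one of $y^z_n,y^w_n$ is in $A_n$.
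Applying \eqref{orbit} for $m=n-1,\dots,0$, we see that exactly one of
$y^z_0,y^w_0$ is in $A_0$. Hence $\{z\mid y^z_0\in A_0\}$ is a flip-set,
contradicting $\NFS$.
\end{proof}

\begin{corollary}\label{wf}
The relation $<$ is well-founded.
\end{corollary}

\begin{proof}
If $B<A$, then $B\ll A$. Otherwise, by Lemma~\ref{alternative} and
$\SLOL$, $A$ would be glued from sets $A_n\leq_\LL\neg B$, giving
$A\leq\neg B$, whereas $\neg B<A$ by Lemma~\ref{basic}. Since $\neg B<A$,
we have $\neg B\ll A$ as well. So Theorem~\ref{flip} excludes infinite
descending sequences. This suffices by $\DCR$, because the sets below a
given one are coded by reals.
\end{proof}

\begin{corollary}\label{decomposition}
Every selfdual set $A$ is glued from sets $A_n<A$.
\end{corollary}

\begin{proof}
If $A\ll A$, then precomposing with a reduction of $\neg A$ to $A$ gives
$\neg A\ll A$, and the constant sequence $A,A,\dotsc$ contradicts
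Theorem~\ref{flip}. So Lemma~\ref{alternative} applies with $B=A$.
\end{proof}

The next corollary corresponds to \cite[Theorem~4.8]{MR10}. As $\Sat$
depends only on $\Delta$, it shows that the characteristic set determines
the hierarchy.

\begin{corollary}\label{normal}
If $A\leq B$, then a piecewise $\LL$ function reduces $A$ to $B$. Hence
$\leq$ and $\leq_\F$ coincide.
\end{corollary}

\begin{proof}
We may assume $A\nleq_\LL B$. Then $\neg A\leq\neg B\leq_\LL A$, so $A$
is selfdual and is glued from sets $A_n<A\leq B$. Now $A_n\leq_\LL B$ by
Lemma~\ref{basic}, and Lemma~\ref{glue} applies.
\end{proof}

\begin{corollary}\label{criterion}
A set $C$ is selfdual if and only if $\{A\mid A<C\}$ is not closed under
countable joins.
\end{corollary}

\begin{proof}
If $C$ is selfdual, it is glued from sets $A_n<C$, and then
$C\leq\bigoplus_nA_n$ by Lemma~\ref{glue}. Conversely, suppose that
$A_n<C$ for all $n$ but $J=\bigoplus_nA_n\not<C$. By Lemmas~\ref{basic}
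and~\ref{glue} we have $J\leq C$ and $J\leq\neg C$. Therefore
$C\leq J\leq\neg C$.
\end{proof}

\begin{remark}\label{length}
As usual, the hierarchy has no last level and has length $\Theta$, the
supremum of the ordinals onto which $\RR$ can be mapped. We recall
Solovay's argument \cite{So}. Fix a surjection $x\mapsto f_x$ of $\RR$
onto $\F$ and put $U^+=U\oplus\{x\mid f_x(x)\notin U\}$. The second
summand is not $\F$-reducible to $U$, so $U<U^+$. Given a surjection
$\varphi\colon\RR\to\alpha$, the recursion
\[ A_\beta=\{\langle x(0),y(0),x(1),y(1),\dotsc\rangle\mid
   \varphi(x)<\beta,\ y\in A_{\varphi(x)}\}^+ \]
gives a $<$-increasing sequence of length $\alpha$. Conversely, if $A$
has rank $\rho$, then sending $x$ to the rank of $f_x^{-1}(A)$ maps $\RR$
onto $\rho+1$, so $\rho<\Theta$.
\end{remark}

We now prove Theorem~\ref{main} in the detailed form of
\cite[Theorem~4.9]{MR10}.

\begin{theorem}\label{dichotomy}
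The hierarchy of a good Borel reducibility $\F$ is Wadge-like if $\F$ is
of type {\rm II}, and Lipschitz-like if $\F$ is of type {\rm I} or
{\rm III}.
\end{theorem}

\begin{proof}
By Corollary~\ref{normal} we may work with $\leq$, whose strict part is
well-founded by Corollary~\ref{wf}. Let $C$ have nonzero rank. We apply
Corollary~\ref{criterion} in each of the four possible cases.

\emph{The rank of $C$ is limit of countable cofinality.} Take $A_n<C$
with ranks cofinal in that of $C$. Their join is not strictly below $C$,
so $C$ is selfdual.

\emph{The rank of $C$ is limit of uncountable cofinality.} Given sets
$A_n<C$, there is $B<C$ with $A_n<B$ for all $n$, and then
$\bigoplus_nA_n\leq B<C$ by Lemma~\ref{glue}. So $C$ is nonselfdual.

\emph{$C$ immediately follows a nonselfdual set $B$.} Then $B,\neg B<C$.
But $B<B\oplus\neg B$, so this join is not strictly below $C$, and $C$ is
selfdual.

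\emph{$C$ immediately follows a selfdual set $B$.} Then
$\{A\mid A<C\}=\{A\mid A\leq B\}$. Suppose that $\F$ is of type II. If
$f_n\in\Sat$ reduces $A_n$ to $B$, then $f(n\conc x)=f_n(x)$ reduces
$\bigoplus_nA_n$ to $B$. For $D\in\Delta$ we have
$f^{-1}(D)=\bigoplus_nf_n^{-1}(D)\in\Delta$. Since all countable
subfamilies of $\Delta$ are bounded, $f\in\Sat$. Thus
$\{A\mid A\leq B\}$ is closed under countable joins, and $C$ is
nonselfdual. In types I and III this closure fails, by
Proposition~\ref{nojoin} below, and $C$ is selfdual.
\end{proof}

\section{A diagonal argument for types I and III}\label{secdiag}

In this section $\F$ is of type I or III. For $E\in\Delta$, call a
function \emph{$E$-piecewise} if it agrees with a function of $\LL$ on
each piece of a partition whose pieces are all $\LL$-reducible to $E$.

\begin{lemma}\label{diagonal}
For every $E\in\Delta$ there is $\delta\in\Sat$ such that every
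$E$-piecewise function agrees with $\delta$ at some point.
\end{lemma}

\begin{proof}
\emph{Type I.} Choose $k\geq1$ such that membership in $E$ depends only
on the first $k$ digits, and let $\delta$ be the Lipschitz function which
deletes these digits. Let $g$ be $E$-piecewise and put
$c(x)=0^{(k)}\conc g(x)$. If $x$ and $y$ share their first $n$ digits,
then $c(x)$ and $c(y)$ share their first $n+1$ digits. This is trivial
for $n<k$, and for $n\geq k$ it holds because $x$ and $y$ lie in the same
piece. So $c$ is a contraction, and its fixed point $x$ satisfies
$\delta(x)=g(x)$.

\emph{Type III.} Let $E\in\bDelta^0_\mu\subseteq\Delta$. Define
$\pi_n\colon\RR\to\RR$ by $\pi_n(x)(i)=x(2^n(2i+1))$, and put
\[ \delta(x)=\begin{cases}
\pi_{2n+1}(x)&\text{if $n$ is least such that }\pi_{2n}(x)\in E,\\
\vec0&\text{if there is no such }n.
\end{cases} \]
This function is continuous on each piece of a partition into
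$\bDelta^0_{\mu+1}$ sets. It therefore pulls $\bDelta^0_\nu$ sets back to
$\bDelta^0_\nu$ sets for every $\nu>\mu$, and so $\delta\in\Sat$.

Let $g$ be $E$-piecewise, with pieces $D_n$. Choose $u_n\in\LL$ such that
$D_n=u_{2n}^{-1}(E)$ and $g$ agrees with $u_{2n+1}$ on $D_n$. Define $x$
by
\[ x(0)=0,\qquad x(2^n(2i+1))=u_n(x)(i). \]
This is a legitimate recursion, since $u_n(x)(i)$ depends only on
$x(0),\dots,x(i)$ and $i<2^n(2i+1)$. Then $\pi_n(x)=u_n(x)$ for all $n$.
In particular $\pi_{2n}(x)\in E$ exactly for the $n$ with $x\in D_n$, and
for this $n$ we have $\delta(x)=u_{2n+1}(x)=g(x)$.
\end{proof}

\begin{proposition}\label{nojoin}
If $B$ is selfdual, then $\{A\mid A\leq B\}$ is not closed under
countable joins.
\end{proposition}

\begin{proof}
There are sets $E_n\in\Delta$ such that each member of $\Delta$ is
$\LL$-reducible to one of them. In type I, enumerate the $\bN_s$. In type
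III, write $\Delta=\bigcup_n\bDelta^0_{\mu_n}$ and take
$E_n\in\Delta\setminus\bDelta^0_{\mu_n}$; every $\bDelta^0_{\mu_n}$ set
is $\LL$-reducible to $E_n$ by $\SLOL$.

Let $\delta_n$ be given by Lemma~\ref{diagonal} for $E_n$, and put
$B_n=\delta_n^{-1}(\neg B)$. Then $B_n\leq\neg B\leq B$. Suppose that
$\bigoplus_nB_n\leq B$. By Corollary~\ref{normal} this is witnessed by a
function $f$ which is $E_n$-piecewise for some $n$. Then
$g(x)=f(n\conc x)$ is also $E_n$-piecewise, and it reduces $B_n$ to $B$.
At a point $x$ with $g(x)=\delta_n(x)$ we obtain
\[ x\in B_n\iff g(x)\in B\iff\delta_n(x)\in B\iff x\notin B_n, \]
a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{dichotomy}, and hence of
Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{AM} A.~Andretta and D.~A.~Martin, \emph{Borel-Wadge degrees},
Fund. Math. \textbf{177} (2003), 175--192.

\bibitem{CMM} R.~Carroy, A.~Medini and S.~M\"uller, \emph{Constructing
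Wadge classes}, Bull. Symb. Log. \textbf{28} (2022); arXiv:1907.07612.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KS} T.~Kihara and V.~Selivanov, \emph{Wadge-like degrees of
Borel bqo-valued functions}, Proc. Amer. Math. Soc. \textbf{150} (2022);
arXiv:1909.10835.

\bibitem{MR09} L.~Motto Ros, \emph{Borel-amenable reducibilities for sets
of reals}, J. Symbolic Logic \textbf{74} (2009), 27--49; arXiv:0804.4800.

\bibitem{MR10} L.~Motto Ros, \emph{Baire reductions and good Borel
reducibilities}, J. Symbolic Logic \textbf{75} (2010), 323--345;
arXiv:1003.4632. Results are numbered as in the arXiv version.

\bibitem{MR14} L.~Motto Ros, \emph{Bad Wadge-like reducibilities on the
Baire space}, Fund. Math. \textbf{224} (2014); arXiv:1212.3005.

\bibitem{So} R.~M.~Solovay, \emph{The independence of DC from AD}, Cabal
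Seminar 76--77, Lecture Notes in Math. 689, Springer, 1978, 171--183.

\bibitem{VW} R.~Van Wesep, \emph{Wadge degrees and descriptive set
theory}, Cabal Seminar 76--77, Lecture Notes in Math. 689, Springer,
1978, 151--170.

\bibitem{Wa} W.~W.~Wadge, \emph{Reducibility and determinateness on the
Baire space}, Ph.D. thesis, University of California, Berkeley, 1983.

\end{thebibliography}

\end{document}
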